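\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of the Restricted Isometry Property for\\ Random Block Diagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Block diagonal matrices model compressive measurement systems in which each sensor sees only part of the signal. Eftekhari, Yap, Rozell, and Wakin proved that such matrices, with independent or repeated sub-Gaussian blocks, have the Restricted Isometry Property (RIP) once the number of rows is proportional to the sparsity, up to a coherence factor and four logarithms. Their proof and its later refinements rest on the Krahmer--Mendelson--Rauhut theorem on suprema of chaos processes. We give a short proof that uses no theorem about suprema. It quotes only the Hanson--Wright inequality for one fixed quadratic form and Weyl's inequality for singular values. The main step is a telescoping sum whose terms are affine in the signal, so that the signal can be replaced by an unbiased sample from a small finite set. The argument recovers the original theorems in full and removes one of the logarithms. The same saving holds for partial random circulant matrices with any fixed set of rows.
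\end{abstract}

\section{Introduction}

Compressive Sensing seeks to reconstruct a sparse signal from far fewer linear measurements than its length. The standard sufficient condition for stable reconstruction is the Restricted Isometry Property (RIP), which asks that the measurements nearly preserve the length of every sparse vector. For a dense matrix with independent sub-Gaussian entries, the RIP has a very short proof: a concentration inequality for one vector is combined with a union bound over a finite set~\cite{BDDW}.

Many acquisition systems cannot implement a dense matrix. Suppose that a signal of length $\tN:=JN$ is cut into $J$ pieces of length $N$, and that $M$ measurements are taken from each piece, for a total of $\tM:=JM$. Let $\Phi\in\R^{M\times N}$ be a random matrix and let $\Phi_1,\dots,\Phi_J$ be independent copies of it. Two natural models for the measurement operator are
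\begin{equation}\label{eq:models}
\Psi:=\begin{bmatrix}\Phi_1&&\\&\ddots&\\&&\Phi_J\end{bmatrix},
\qquad
\Xi:=\begin{bmatrix}\Phi&&\\&\ddots&\\&&\Phi\end{bmatrix},
\end{equation}
both of size $\tM\times\tN$. They are known as Distinct Block Diagonal (DBD) and Repeated Block Diagonal (RBD) matrices, respectively.

Concentration inequalities for a single signal hold in both models~\cite{PYRW}, but they are too weak for a direct union bound over all supports. Eftekhari, Yap, Rozell, and Wakin~\cite{EYRW} established the RIP by appealing to a general theorem on suprema of chaos processes. In this paper we show that concentration for one quadratic form and a union bound do suffice, provided that the union bound is taken over the right finite sets.

\subsection{Definition of the RIP}

\begin{definition}
Let $U\in\CC^{\tN\times\tN}$ be an orthobasis, that is, a unitary matrix. The restricted isometry constant of order $S$ of $A\in\R^{\tM\times\tN}$ in the basis $U$ is
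\[
\delta_S(A,U):=\sup\left\{\left|\|AU\alpha\|_2^2-1\right|\;:\;\alpha\in\CC^{\tN},\ \|\alpha\|_2=1,\ \|\alpha\|_0\le S\right\},
\]
where $\|\alpha\|_0$ is the size of the support of $\alpha$.
\end{definition}

\subsection{Earlier Proofs for DBD and RBD Matrices}

Theorems~1 and~2 of~\cite{EYRW} give $\delta_S\le\delta$ with high probability when $\tM$ is of order $\delta^{-2}S\log^2S\log^2\tN$ times a squared coherence of $U$. Their proof has two layers. The first is the chaos bound of Krahmer, Mendelson, and Rauhut~\cite[Theorem~3.1]{KMR}. It is proved by decoupling, chaining for the decoupled process, and a self-bounding inequality for an auxiliary supremum. For general sub-Gaussian entries it also uses a Gaussian comparison for the diagonal terms and the majorizing measure theorem. The second layer estimates the $\gamma_2$-functional in that bound, using Dudley's integral, a volumetric covering estimate, Maurey's empirical method, and the noncommutative Khintchine inequality.

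Dirksen~\cite{Dirksen} simplified the first layer while keeping its general plan. Chun and Adcock~\cite{CA} sharpened the coherence factor for DBD matrices and obtained the logarithmic factor $\log^2(2S)\log(2\tM)\log(2\tN)$. There are also extensions to group sparsity~\cite{KBM} and to other entry distributions~\cite{CDD}. All proofs of the bounds in~\cite{EYRW} that we know pass through the chaos bound of~\cite{KMR} or a variant of it.

\subsection{Telescoping the Residuals}

Our argument replaces both layers. After reshaping a signal into a matrix $X$, the quantity to be bounded is $q(X,X)$, where $q$ is a random symmetric bilinear form. Let $P_0=0,P_1,P_2,\dots$ be increasingly accurate approximations of $X$ taken from finite sets. The usual chaining argument telescopes $q(P_k,P_k)$. We telescope $q(X-P_k,X-P_k)$ instead, which gives the increments
\[
q\big(P_k-P_{k-1},\,(X-P_{k-1})+(X-P_k)\big).
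\]
Here \emph{both} arguments are small, and this makes the ordinary Hanson--Wright inequality strong enough. The second argument ranges over an infinite set, but the increment is \emph{affine} in $X$. It therefore equals the average of its values at an unbiased estimate of $X$, and this estimate can be drawn from a finite set. To construct $P_k$, we take one good value of the same estimate and shrink its singular values.

Several ingredients come from earlier work. The unbiased estimate is Maurey's~\cite{Pisier}, and its use for the RIP goes back to Rudelson and Vershynin~\cite{RV08}. Burstein, Catani, and Krause~\cite{BCK}, working on random ergodic averages, prove a uniform Hanson--Wright estimate for sampled matrices and transfer it to the original matrices by unbiasedness; our averaging step is of the same kind. Shrinkage is a standard device in estimation~\cite{Donoho,CCS}. The way we share the energy of $X$ among the scales is a matrix analogue of the level-set arguments of Bourgain~\cite{Bourgain} and of Haviv and Regev~\cite{HR} for subsampled Fourier matrices. What we add is the telescoping of residuals, which allows these elementary tools to do the work of the chaos bound.

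\subsection{Outline}

Section~\ref{sec:notation} fixes notation, Section~\ref{sec:main} states the results, and Section~\ref{sec:proof} proves them. Section~\ref{sec:conclusion} contains closing comments. The two quoted inequalities are stated in the Toolbox (Appendix~\ref{sec:toolbox}), and two routine lemmas are proved in Appendices~\ref{sec:proofHW} and~\ref{sec:proofsample}.

\section{Notation}\label{sec:notation}

Logarithms are natural. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\lesssim_\tau b$ if the constant may depend on $\tau$. In a hypothesis, $a\gtrsim_\tau b$ means that $a/b$ is at least a sufficiently large constant depending only on $\tau$. The canonical basis vectors are $e_i$, and $\#\mathcal S$ is the cardinality of a set $\mathcal S$.

A matrix $A$ has conjugate transpose $A^*$, singular values $s_1(A)\ge s_2(A)\ge\cdots$, spectral norm $\|A\|_2$, and Frobenius norm $\|A\|_F$. For $\lambda>0$, the \emph{shrinkage} $T_\lambda(A)$ is obtained from a singular value decomposition of $A$ by replacing each $s_i(A)$ with $\max(s_i(A)-\lambda,0)$. The sub-Gaussian norm of a random variable $\xi$ is $\|\xi\|_{\psi_2}:=\sup_{p\ge1}p^{-1/2}(\E|\xi|^p)^{1/p}$.

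\section{Main Results}\label{sec:main}

As in~\cite{EYRW}, the entries of $\Phi$ are i.i.d.\ with mean zero, variance $1/M$, and sub-Gaussian norm $\tau/\sqrt M$. The matrices $\Psi$ and $\Xi$ are given by~\eqref{eq:models}.

\subsection{Measures of Coherence}

Split the orthobasis $U$ into consecutive row blocks $U_1,\dots,U_J\in\CC^{N\times\tN}$. The signal $U\alpha$ can be arranged as a matrix with $J$ columns in two ways:
\[
X_D(\alpha):=\diag(U_1\alpha,\dots,U_J\alpha)\in\CC^{\tN\times J},
\qquad
X_R(\alpha):=[\,U_1\alpha\ \cdots\ U_J\alpha\,]\in\CC^{N\times J}.
\]
Both maps are linear, and $\|X_D(\alpha)\|_F=\|X_R(\alpha)\|_F=\|\alpha\|_2$. The coherence parameters of~\cite{EYRW} are
\[
\mu(U):=\sqrt{\tN}\max_{a,b}|U(a,b)|,\qquad
\tmu(U):=\min\big(\sqrt J,\mu(U)\big),\qquad
\gamma(U):=\sqrt J\max_i\|X_R(e_i)\|_2 .
\]
The columns of $X_D(e_i)$ are orthogonal, and $U_je_i$ consists of $N$ entries of a column of $U$. Hence
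\begin{equation}\label{eq:coh}
\|X_D(e_i)\|_2=\max_j\|U_je_i\|_2\le\min\Big(1,\frac{\mu(U)}{\sqrt J}\Big)=\frac{\tmu(U)}{\sqrt J},
\qquad
\|X_R(e_i)\|_2\le\frac{\gamma(U)}{\sqrt J}.
\end{equation}

\subsection{The RIP for DBD Matrices}

\begin{thm}\label{thm:DBD}
Let $U$ be an orthobasis for $\CC^{\tN}$, and let $1\le S\le\tN$, $0<\delta<1$, and $u>0$. If
\begin{equation}\label{eq:new}
\tM\gtrsim_\tau\delta^{-2}\,\tmu^2(U)\,S\,\big(\log(2S)\log(2J)\log(2\tN)+u\big),
\end{equation}
then $\delta_S(\Psi,U)\le\delta$ with probability at least $1-e^{-u}$. In particular, if $S\ge2$ and
\begin{equation}\label{eq:old}
\tM\gtrsim_\tau\delta^{-2}\,\tmu^2(U)\,S\log^2S\log^2\tN,
\end{equation}
then $\delta_S(\Psi,U)\le\delta$ with probability at least $1-\tN^{-\log\tN\log^2S}$.
\end{thm}

The second assertion is Theorem~1 of~\cite{EYRW}. The first saves a factor of $\log S$ and replaces one $\log\tN$ by $\log(2J)$. The proof uses $\tmu(U)$ only through~\eqref{eq:coh}, so $\tmu(U)$ may be replaced by the smaller parameter $\sqrt J\max_{i,j}\|U_je_i\|_2$ of~\cite{CA}.

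\subsection{The RIP for RBD Matrices}

\subsubsection{Main Result for RBD Matrices}

\begin{thm}\label{thm:RBD}
Both assertions of Theorem~\ref{thm:DBD} hold with $\Xi$ in place of $\Psi$ and $\gamma(U)$ in place of $\tmu(U)$.
\end{thm}

Here the second assertion is Theorem~2 of~\cite{EYRW}.

\subsubsection{The RIP for Partial Random Circulant Matrices}

It was observed in~\cite{EYRW} that subsampled random convolution fits the RBD model, so it inherits the improvement. Let $\xi\in\R^n$ have independent entries with mean zero, variance one, and sub-Gaussian norm at most $\tau$. Let $\Pi$ be the $n\times n$ cyclic shift matrix, fix any set $\Omega\subseteq\{0,\dots,n-1\}$ of size $J$, and let $\Gamma\in\R^{J\times n}$ have the rows $J^{-1/2}\xi^T\Pi^j$, $j\in\Omega$.

\begin{cor}\label{cor:circ}
Let $1\le S\le n$, $0<\delta<1$, and $u>0$. If
\[
J\gtrsim_\tau\delta^{-2}S\,\big(\log(2S)\log(2J)\log(2n)+u\big),
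\]
then $\delta_S(\Gamma,I_n)\le\delta$ with probability at least $1-e^{-u}$.
\end{cor}

For comparison, Theorem~1.1 of~\cite{KMR} asks for $J\gtrsim\delta^{-2}S\log^2S\log^2n$. In the different model where $\Omega$ is random and $\xi$ is bounded, Huang, Pang, and Xu~\cite{HPX} obtain the order $S\log^2S\log n$ for fixed $\delta$ and $S\lesssim n/\log^4n$.

\section{Proofs of Theorems~\ref{thm:DBD} and~\ref{thm:RBD}}\label{sec:proof}

\subsection{Preliminaries}

All of the results above are instances of one statement about a dense random matrix.

\begin{thm}\label{thm:general}
Let $G\in\R^{M\times D}$ have independent entries with mean zero, variance $1/M$, and sub-Gaussian norm at most $\tau/\sqrt M$. Let $X(\cdot):\CC^n\to\CC^{D\times J}$ be linear, with $\|X(\alpha)\|_F=\|\alpha\|_2$ for all $\alpha$ and $\|X(e_i)\|_2\le\sigma$ for all $i$. For $S\ge1$ and $u>0$, set
\[
\theta:=\frac{\sigma^2S}{M}\big(\log(2S)\log(2J)\log(2n)+u\big).
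\]
Then, with probability at least $1-e^{-u}$,
\[
\left|\|GX(\alpha)\|_F^2-1\right|\lesssim_\tau\sqrt\theta+\theta
\qquad\text{for all $\alpha$ with $\|\alpha\|_2=1$ and $\|\alpha\|_1\le\sqrt S$.}
\]
\end{thm}

We prove Theorem~\ref{thm:general} in Sections~\ref{sec:union}--\ref{sec:telescope} and specialize it in Section~\ref{sec:denouement}. For $A,B\in\CC^{D\times J}$, define
\[
q(A,B):=\re\tr\big(A^*(G^TG-I)B\big).
\]
This form is symmetric and bilinear over $\R$, and $q(A,A)=\|GA\|_F^2-\|A\|_F^2$. We need three simple lemmas. The first is the Hanson--Wright inequality written in terms of $q$; see Appendix~\ref{sec:proofHW}.

\begin{lemma}\label{lem:HW}
For fixed $A,B\in\CC^{D\times J}$ and $t>0$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:HW}
|q(A,B)|\lesssim_\tau\left(\sqrt{\frac tM}\,\|A\|_F+\frac tM\,\|A\|_2\right)\|B\|_2 .
\end{equation}
\end{lemma}

The second, proved in Appendix~\ref{sec:proofsample}, bounds the error of a sample mean.

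\begin{lemma}\label{lem:sample}
Let $Y\in\CC^{D\times J}$ be a random matrix with $\|Y\|_2\le\rho$ and $\|Y\|_F\le R$. Let $Z$ be the average of $L$ independent copies of $Y$, and put $p:=\lceil\log(2J)\rceil$. Then
\[
\E\|Z-\E Y\|_2\le4\rho\sqrt{p/L},\qquad \E\|Z-\E Y\|_F\le R/\sqrt L .
\]
\end{lemma}

The third uses shrinkage to control the rank and the Frobenius norm of an approximation.

\begin{lemma}\label{lem:shrink}
If $\|Z-X\|_2\le\epsilon$, then $P:=T_{2\epsilon}(Z)$ satisfies
\[
\|P-X\|_2\le3\epsilon,\qquad\|P\|_F\le\|X\|_F,\qquad\rank P\le\#\{i:s_i(X)>\epsilon\}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\|P-Z\|_2\le2\epsilon$. Weyl's inequality~\eqref{eq:weyl} gives $s_i(P)\le\max(s_i(X)-\epsilon,0)$, which implies the other two.
\end{proof}

\subsection{The Union Bound}\label{sec:union}

Put $\rho:=\sigma\sqrt{2S}$, $p:=\lceil\log(2J)\rceil$, $K:=\lceil\log(2S)\rceil$, and
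\[
\epsilon_k:=2^{-k}\rho,\qquad L_k:=4^{k+2}p,\qquad t_k:=u+5L_k\log(4n),\qquad\theta_k:=\epsilon_k^2t_k/M .
\]
With these choices,
\begin{equation}\label{eq:theta}
\sum_{k=1}^K\theta_k=\frac{2\sigma^2S}{M}\sum_{k=1}^K\big(4^{-k}u+80p\log(4n)\big)\lesssim\theta .
\end{equation}

Call the $4n$ matrices $\omega\sqrt{2S}\,X(e_i)$, where $\omega^4=1$ and $1\le i\le n$, \emph{atoms}. Each has spectral norm at most $\rho$ and Frobenius norm $\sqrt{2S}$. Let $\mathcal P_0:=\{0\}$ and, for $1\le k\le K$, let
\begin{align*}
\mathcal Z_k&:=\{\text{averages of $L_k$ atoms, with repetitions allowed}\},\\
\mathcal P_k&:=\{T_{2\epsilon_k}(Z):Z\in\mathcal Z_k\},\\
\mathcal D_k&:=\{V-V':V,V'\in\mathcal Z_k\cup\mathcal P_k\cup\mathcal P_{k-1}\}.
\end{align*}
These sets are deterministic, and $\#\mathcal D_k\le9(4n)^{2L_k}$. Consider the event that
\begin{equation}\label{eq:event}
\text{\eqref{eq:HW} holds with $t=t_k$ for all $A,B\in\mathcal D_k$ and all $1\le k\le K$.}
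\end{equation}
By Lemma~\ref{lem:HW}, and since $L_k\ge64k$, this event fails with probability at most
\[
\sum_{k=1}^K81(4n)^{4L_k}\cdot2e^{-t_k}=162\,e^{-u}\sum_{k=1}^K(4n)^{-L_k}\le e^{-u}.
\]
For the rest of the proof, $G$ is a \emph{fixed} matrix satisfying~\eqref{eq:event}. The expectations below are finite weighted averages over $\mathcal Z_k$ and do not involve the distribution of $G$.

\subsection{Approximating a Signal}

Take any $\alpha$ with $\|\alpha\|_2=1$ and $\|\alpha\|_1\le\sqrt S$, and write $X:=X(\alpha)$, so that $\|X\|_F=1$. The absolute values of the real and imaginary parts of the entries of $\alpha$ sum to at most $\sqrt{2S}$, and the set of atoms is symmetric about $0$. Thus $X$ is a convex combination of atoms, or equivalently the mean of a random atom. In particular, $\|X\|_2\le\rho=\epsilon_0$.

Let $Z_k\in\mathcal Z_k$ be the average of $L_k$ independent copies of this random atom. Lemma~\ref{lem:sample} and $L_K\ge2S$ give
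\begin{equation}\label{eq:Z}
\E Z_k=X,\qquad\E\|Z_k-X\|_2\le\epsilon_k,\qquad\E\|Z_K-X\|_F\le1 .
\end{equation}
Hence, for each $1\le k\le K$, some element of $\mathcal Z_k$ lies within $\epsilon_k$ of $X$ in spectral norm. Fix one, and let $P_k\in\mathcal P_k$ be its image under $T_{2\epsilon_k}$. Put $P_0:=0$. The matrices $P_k$ are not random. By Lemma~\ref{lem:shrink} (and trivially for $k=0$),
\begin{equation}\label{eq:P}
\|P_k-X\|_2\le3\epsilon_k,\qquad\|P_k\|_F\le1,\qquad\rank P_k\le r_k:=\#\{i:s_i(X)>\epsilon_k\}.
\end{equation}
The difference $\Delta_k:=P_k-P_{k-1}$ belongs to $\mathcal D_k$. It satisfies $\|\Delta_k\|_2\le9\epsilon_k$ and $\rank\Delta_k\le r_k+r_{k-1}\le2r_k$. Summing a geometric series for each singular value of $X$, we obtain
\begin{equation}\label{eq:energy}
\sum_{k=1}^K\|\Delta_k\|_F^2\lesssim\sum_{k=1}^Kr_k\epsilon_k^2
=\sum_i\ \sum_{k:\,\epsilon_k<s_i(X)}\epsilon_k^2
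\le\frac43\sum_is_i(X)^2=\frac43 .
\end{equation}

\subsection{Telescoping and Averaging}\label{sec:telescope}

Let $A\in\mathcal D_k$ and $P\in\{P_{k-1},P_k\}$. Every value of $Z_k-P$ lies in $\mathcal D_k$, and $\E\|Z_k-P\|_2\le7\epsilon_k$ by~\eqref{eq:Z} and~\eqref{eq:P}. Linearity of $q(A,\cdot)$ and~\eqref{eq:event} therefore give
\begin{equation}\label{eq:key}
|q(A,X-P)|=|\E\,q(A,Z_k-P)|\lesssim_\tau\sqrt{\theta_k}\,\|A\|_F+\theta_k\frac{\|A\|_2}{\epsilon_k}.
\end{equation}
Now apply the identity $q(V,V)-q(V',V')=q(V-V',V+V')$ with $V=X-P_{k-1}$ and $V'=X-P_k$, and sum over $k$:
\begin{equation}\label{eq:telescope}
q(X,X)=\sum_{k=1}^K\Big[q(\Delta_k,X-P_{k-1})+q(\Delta_k,X-P_k)\Big]+q(X-P_K,X-P_K).
\end{equation}
By~\eqref{eq:key} with $A=\Delta_k$, the absolute value of the $k$th bracket is $\lesssim_\tau\sqrt{\theta_k}\,\|\Delta_k\|_F+\theta_k$.

For the last term, apply~\eqref{eq:key} to each value of $A=Z_K-P_K\in\mathcal D_K$ and average once more. Since $\E\|Z_K-P_K\|_F\le3$ and $\E\|Z_K-P_K\|_2\le4\epsilon_K$ by~\eqref{eq:Z} and~\eqref{eq:P},
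\[
|q(X-P_K,X-P_K)|=|\E\,q(Z_K-P_K,X-P_K)|\lesssim_\tau\sqrt{\theta_K}+\theta_K .
\]
Adding these bounds and using the Cauchy--Schwarz inequality, \eqref{eq:theta}, and~\eqref{eq:energy}, we find that
\[
|q(X,X)|\lesssim_\tau\Big(\sum_{k=1}^K\theta_k\Big)^{1/2}\Big(1+\sum_{k=1}^K\|\Delta_k\|_F^2\Big)^{1/2}+\sum_{k=1}^K\theta_k\lesssim\sqrt\theta+\theta .
\]
Since $q(X,X)=\|GX(\alpha)\|_F^2-1$ and $\alpha$ was arbitrary, Theorem~\ref{thm:general} is proved. \qed

\subsection{Denouement}\label{sec:denouement}

An $S$-sparse unit vector satisfies $\|\alpha\|_1\le\sqrt S$. Comparing the $j$th block of measurements with the $j$th column of a matrix product, we see that
\[
\|\Psi U\alpha\|_2=\big\|[\,\Phi_1\ \cdots\ \Phi_J\,]\,X_D(\alpha)\big\|_F,
\qquad
\|\Xi U\alpha\|_2=\|\Phi X_R(\alpha)\|_F .
\]
By~\eqref{eq:coh}, Theorem~\ref{thm:general} applies with $n=\tN$, and with $\sigma^2/M=\tmu^2(U)/\tM$ in the first case and $\sigma^2/M=\gamma^2(U)/\tM$ in the second. If~\eqref{eq:new}, or its RBD counterpart, holds with constant $C\ge1$, then $\theta\le\delta^2/C$ and so $\sqrt\theta+\theta\le2\delta/\sqrt C$. Choosing $C$ large in terms of $\tau$ gives the first assertions of Theorems~\ref{thm:DBD} and~\ref{thm:RBD}.

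For the second assertions, take $u=\log^2S\log^2\tN$, so that $e^{-u}=\tN^{-\log\tN\log^2S}$. When $2\le S\le\tN$, we have $\log(2S)\le3\log^2S$ and $\log(2J)\le\log(2\tN)\le2\log\tN$. The expression in parentheses in~\eqref{eq:new} is then at most $13u$, so~\eqref{eq:old} implies~\eqref{eq:new}.

For Corollary~\ref{cor:circ}, take $M=1$ and $G=\xi^T$, and let $X(\alpha)\in\CC^{n\times J}$ have the columns $J^{-1/2}\Pi^j\alpha$, $j\in\Omega$. Then $\|X(\alpha)\|_F=\|\alpha\|_2$ and $\|GX(\alpha)\|_F=\|\Gamma\alpha\|_2$. The columns of $X(e_i)$ are orthogonal, so Theorem~\ref{thm:general} applies with $\sigma=J^{-1/2}$, and we conclude as above. \qed

\section{Conclusion}\label{sec:conclusion}

The RIP for random block diagonal matrices follows from concentration for a single quadratic form, one union bound, and the identity~\eqref{eq:telescope}. The proof still works at several scales, and the choice of telescoping sum is what keeps it elementary. Had we telescoped $q(P_k,P_k)$, the second argument of each increment would have spectral norm of order $\rho$ rather than $\epsilon_k$. The part of~\eqref{eq:HW} that is linear in $t$ would then contribute $2^k\theta_k$ rather than $\theta_k$, and a power of $S$ would be lost. A loss of this kind accounts for the exponent $3/2$ in the early circulant bound of~\cite{RRT}.

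We do not claim that the three remaining logarithms are optimal. For randomly subsampled Fourier matrices at fixed $\delta$, Burstein, Iosevich, and Krause~\cite{BIK} have recently reduced the count to two. In our proof the factor $\log(2J)$ enters only through Lemma~\ref{lem:sample}, and we do not know whether it can be removed from~\eqref{eq:new}.

\appendix

\section{Toolbox}\label{sec:toolbox}

The proofs quote the following two classical results.

\medskip\noindent\textbf{Hanson--Wright inequality} (\cite{HW}, in the form of~\cite[Theorem~1.1]{RV13}). Let $\xi\in\R^d$ have independent mean-zero entries with sub-Gaussian norm at most $\tau$, and let $Q\in\R^{d\times d}$ be a fixed nonzero matrix. With an absolute constant $c>0$, for every $v\ge0$,
\begin{equation}\label{eq:HWclassical}
\mathbb P\left\{|\xi^TQ\xi-\E\,\xi^TQ\xi|>v\right\}\le2\exp\left[-c\min\left(\frac{v^2}{\tau^4\|Q\|_F^2},\frac{v}{\tau^2\|Q\|_2}\right)\right].
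\end{equation}

\noindent\textbf{Weyl's inequality} (\cite[Theorem~3.3.16]{HJ}). For complex matrices $A,B$ of the same size and every $i$,
\begin{equation}\label{eq:weyl}
|s_i(A)-s_i(B)|\le\|A-B\|_2 .
\end{equation}

\section{Proof of Lemma~\ref{lem:HW}}\label{sec:proofHW}

Let $H$ be the entrywise real part of $BA^*$. Let $\xi\in\R^{MD}$ list the rows of $\sqrt M\,G$ one after another, and put $Q:=M^{-1}\diag(H,\dots,H)$, with $M$ blocks. Since $G$ is real and $\E\,G^TG=I$,
\[
q(A,B)=\tr(GHG^T)-\tr H=\xi^TQ\xi-\E\,\xi^TQ\xi .
\]
Taking the entrywise real part increases neither the spectral nor the Frobenius norm. Hence
\[
\|Q\|_F\le\frac{\|A\|_F\|B\|_2}{\sqrt M},\qquad\|Q\|_2\le\frac{\|A\|_2\|B\|_2}{M}.
\]
If $Q=0$ there is nothing to prove. Otherwise, apply~\eqref{eq:HWclassical} with $v=\tau^2\big(\sqrt{t/c}\,\|Q\|_F+(t/c)\|Q\|_2\big)$. \qed

\section{Proof of Lemma~\ref{lem:sample}}\label{sec:proofsample}

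By independence, $\E\|Z-\E Y\|_F^2=L^{-1}\E\|Y-\E Y\|_F^2\le R^2/L$, which gives the second bound.

The first bound is classical (compare~\cite{TJ}), and we include a proof by the moment method. Let $Y_l,Y_l'$, $1\le l\le L$, be independent copies of $Y$, and put $W_l:=Y_l-Y_l'$ and $W:=\sum_lW_l$. By Jensen's inequality,
\[
\big(L\,\E\|Z-\E Y\|_2\big)^{2p}\le\E\|W\|_2^{2p}\le\E\tr\big[(W^*W)^p\big]
=\sum_{l_1,\dots,l_{2p}}\E\tr\big(W_{l_1}^*W_{l_2}\cdots W_{l_{2p-1}}^*W_{l_{2p}}\big).
\]
The $W_l$ are independent and symmetrically distributed, so a term vanishes if some index occurs an odd number of times. Every other index sequence is obtained by pairing the $2p$ positions and assigning one index to each pair. There are therefore at most $1\cdot3\cdots(2p-1)\,L^p\le(pL)^p$ nonzero terms. Each product is a $J\times J$ matrix of spectral norm at most $(2\rho)^{2p}$, so its trace has modulus at most $J(2\rho)^{2p}$. It follows that
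\[
\E\|Z-\E Y\|_2\le2J^{1/(2p)}\rho\sqrt{p/L}\le4\rho\sqrt{p/L},
\]
because $J^{1/(2p)}\le\sqrt e<2$. \qed

\end{document}
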